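\documentclass{article}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\ax}[1]{\textup{\textsf{(#1)}}}
\newcommand{\Scott}[1]{\textup{\textsf{(Scott$[#1]$)}}}
\newcommand{\cmp}{\succcurlyeq^{\ast}_{\sigma}}

\begin{document}

\title{Probabilistically stable revision and elimination:\\ a short proof of the representation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leitgeb's stability rule, applied after Bayesian conditioning, turns a probability measure on a finite space into a belief revision operator. \citet{MIE} characterised these operators, for every rational threshold, by four axioms on selection functions and a cancellation axiom in the style of Scott. In this paper, we give a short proof of that theorem which relies on no outside result. We separate uniqueness from existence. The first four axioms imply, by a symmetry argument, that a selection function is determined by the cases in which it selects a single state. The cancellation axiom says that a certain system of integer inequalities does not add up to a contradiction, and we solve this system one unknown at a time. The same lemmas also yield the original form of the theorem for threshold $1/2$ and the joint representation theorem for comparative probability orders.\\

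\noindent\emph{Key words and phrases:} probabilistic stability, belief revision, selection functions, comparative probability, cancellation axioms, Fourier--Motzkin elimination
\end{abstract}

\tableofcontents

\section{Introduction}

\citet{LEI} calls a proposition \emph{probabilistically stable} if its probability stays above a threshold $t$ whatever compatible evidence comes in. His stability rule tells an agent to believe the consequences of the strongest such proposition. If the agent learns $E$, conditions on it and applies the rule again, her beliefs are given by a new proposition $\sigma(E)$. The map $\sigma$ is a \emph{probabilistically stable revision operator}. By construction it tracks Bayesian conditioning, in the sense of \citet{LIK}.

Which maps arise in this way? \citet[\S4.7]{MIE}, building on \citet{MIE18}, answers this question for every rational $t\in[1/2,1)$. They are the maps that satisfy four structural axioms and a weighted version of the cancellation axiom of \citet{KPS} and \citet{SCO}. His proof, the only one we know of, describes strongest stable sets by a two-clause criterion, derives a qualitative copy of that criterion from the axioms, and obtains the measure from Motzkin's Transposition Theorem.

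In this paper, we prove the same theorem from the definitions, using three short lemmas. Lemma~\ref{lem:dom} identifies the strongest stable set as the least set whose states each outweigh the remainder. This makes the necessity of each axiom immediate. Lemma~\ref{lem:unique} shows that two maps which satisfy the structural axioms and select single states in the same cases are equal. For sufficiency it is then enough to find a measure that gets those cases right, and Lemma~\ref{lem:elim} constructs one by elimination.

The ingredients have precedents. Lemma~\ref{lem:dom} goes back to \citet{LEI}. The translation of a selection function into inequalities is due to \citet[\S3.5]{MIE}, and the two uses of the axioms in Lemma~\ref{lem:unique} occur within his longer argument there. He also observes, in his \S5.6, that stable revision selects a smallest dominance-stable set. Lemma~\ref{lem:elim} is a form of Farkas' lemma, and its proof is classical Fourier--Motzkin elimination; see \citet{KUHN} or \citet{VOO}. \citet{IIMM} apply elimination to probability logic, and \citet{TZ} build voting weights one player at a time. Our contribution is the shorter route through these ideas, which we compare with the original in \S\ref{sec:compare}.

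\section{Probabilistic stability and selection functions}

Throughout, $\Omega$ is a finite nonempty set of states, and events are subsets of $\Omega$. We fix a rational threshold $t\in[1/2,1)$ and write
\[
t=\frac{p}{p+q}\qquad\text{with integers } p\geq q\geq 1 .
\]
A probability measure $\mu$ is \emph{regular} if $\mu(\omega)>0$ for every state $\omega$. We write $\mu_E$ for $\mu(\cdot\,|\,E)$, and we also regard $\mu$ as the vector $(\mu(\omega))_{\omega\in\Omega}$.

\subsection{Stable revision}

\begin{mydef}[\textbf{Stability and stable revision}]
A nonempty event $S$ is \emph{$(\nu,t)$-stable}, for a probability measure $\nu$, if $\nu(S\,|\,F)>t$ whenever $S\cap F\neq\emptyset$ and $\nu(F)>0$. For regular $\mu$ and nonempty $E$, let $\sigma_{\mu,t}(E)$ be the $\subseteq$-least $(\mu_E,t)$-stable event, and let $\sigma_{\mu,t}(\emptyset)=\emptyset$. We call $\sigma_{\mu,t}$ a \emph{strongest-stable-set operator}.
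\end{mydef}

The first lemma shows that this least event exists, and describes it.

\begin{mydef}[\textbf{Dominant subsets}]
Given a regular $\mu$, an event $S$ is \emph{dominant in $E$} if $\emptyset\neq S\subseteq E$ and
\[
q\,\mu(s)>p\,\mu(E\setminus S)\qquad\text{for every } s\in S .
\]
\end{mydef}

\begin{lem}\label{lem:dom}
If $\mu$ is regular and $E\neq\emptyset$, then $\sigma_{\mu,t}(E)$ exists and is the least dominant subset of $E$.
\end{lem}

\begin{proof}
Let $\emptyset\neq S\subseteq E$. Any $F$ that meets $S$ has $\mu_E(F)>0$, and $\mu_E(S\,|\,F)>t$ says that
\[
q\,\mu(S\cap F)>p\,\mu\big((E\setminus S)\cap F\big).
\]
Among the events $F$ containing a given $s\in S$, the choice $F=\{s\}\cup(E\setminus S)$ minimises the left side and maximises the right. So the $(\mu_E,t)$-stable subsets of $E$ are exactly the dominant ones.

Since $E$ is dominant in itself, it has a minimal dominant subset $S$. Let $T$ be any $(\mu_E,t)$-stable event, and suppose that there is some $s\in S\setminus T$. By minimality of $S$, there is also some $u\in T\setminus S$. We have $\mu_E(\{s,u\})>0$, so the stability of $S$ and $T$ gives both $s$ and $u$ probability greater than $t\geq 1/2$ conditional on $\{s,u\}$. This is impossible, so $S\subseteq T$.
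\end{proof}

\subsection{Selection functions and their singleton values}

A \emph{selection function} is a map $\sigma:\mathcal{P}(\Omega)\to\mathcal{P}(\Omega)$. It is \emph{$t$-representable} if $\sigma=\sigma_{\mu,t}$ for some regular $\mu$.\footnote{Regularity is also the standing convention of \citet[\S3.5]{MIE}. There, null events are sent to $\emptyset$, so axiom \ax{S1} forces any representing measure to be regular.} The four structural axioms are as follows, with $n\geq 1$ arbitrary in \ax{S4}.
\begin{itemize}
\item[\ax{S1}] $\sigma(X)=\emptyset$ only if $X=\emptyset$.
\item[\ax{S2}] $\sigma(X)\subseteq X$.
\item[\ax{S3}] If $\sigma(A)\cap B\neq\emptyset$, then $\sigma(A\cap B)\subseteq\sigma(A)\cap B$.
\item[\ax{S4}] If $\sigma(A\cup X_i)=X_i$ for all $i\leq n$, then $\sigma(A\cup\bigcup_{i\leq n}X_i)\subseteq\bigcup_{i\leq n}X_i$.
\end{itemize}
The cases in which $\sigma$ selects a single state are recorded by the relation
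\[
\omega\succ_\sigma X\quad\Longleftrightarrow\quad \omega\notin X\ \text{ and }\ \sigma(X\cup\{\omega\})=\{\omega\}.
\]
Under the four axioms, this relation determines the whole function.

\begin{lem}[\textbf{Uniqueness}]\label{lem:unique}
If $\sigma$ and $\sigma'$ satisfy \ax{S1}--\ax{S4} and the relations $\succ_\sigma$ and $\succ_{\sigma'}$ coincide, then $\sigma=\sigma'$.
\end{lem}

\begin{proof}
Both send $\emptyset$ to $\emptyset$, by \ax{S2}. Let $E\neq\emptyset$ and $S=\sigma(E)$, so that $\emptyset\neq S\subseteq E$. For $s\in S$, put $B_s=(E\setminus S)\cup\{s\}$. Then \ax{S3}, with $A=E$ and $B=B_s$, gives $\sigma(B_s)\subseteq\{s\}$, and \ax{S1} gives equality. Thus $s\succ_\sigma E\setminus S$, and so $\sigma'(B_s)=\{s\}$ as well. Applying \ax{S4} for $\sigma'$ to $A=E\setminus S$ and the singletons $\{s\}$, we get $\sigma'(E)\subseteq S=\sigma(E)$. The reverse inclusion follows by symmetry.
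\end{proof}

\subsection{Comparisons and cancellation}

Write $X\succeq_\sigma\omega$ when $\omega\succ_\sigma X$ fails. Identifying states with singletons, write $A\cmp B$ when $A\succ_\sigma B$ or $A\succeq_\sigma B$. We call such a pair $(A,B)$ a \emph{comparison}. It is \emph{strict} if $A\succ_\sigma B$, and \emph{weak} otherwise.

\begin{mydef}[\textbf{$t$-balanced sequences}]
To each pair of events assign the integer vector
\[
v(A,B)=\begin{cases}
q\ind{A}-p\ind{B}&\text{if $(A,B)$ is a strict comparison,}\\
p\ind{A}-q\ind{B}&\text{if $(A,B)$ is a weak comparison,}\\
0&\text{otherwise.}
\end{cases}
\]
Sequences $(A_i)_{i\leq n}$ and $(B_i)_{i\leq n}$ are \emph{$t$-balanced} if $\sum_{i\leq n}v(A_i,B_i)=0$.
\end{mydef}

This is the definition of \citet[\S4.7]{MIE}, with all terms moved to one side of the equation. The fifth axiom is:
\begin{center}
\Scott{t}\quad If $(A_i)_{i\leq n}$ and $(B_i)_{i\leq n}$ are $t$-balanced and $A_i\cmp B_i$ for all $i<n$, then $A_n\not\succ_\sigma B_n$.
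\end{center}
Since the pairs may be reordered, the axiom says that \emph{no finite list of comparisons that includes a strict one has vectors summing to zero}. Repetitions are allowed in the list.

\begin{ex}[{\citealp[\S5.3]{MIE}}]
Let $p=2$ and $q=1$. Suppose that $a\succ_\sigma\{b\}$, $b\succ_\sigma\{c\}$, $b\succ_\sigma\{d\}$ and $\{c,d\}\succeq_\sigma a$ for four distinct states. The vectors $\ind{a}-2\cdot\ind{b}$, $\ind{b}-2\cdot\ind{c}$, $\ind{b}-2\cdot\ind{d}$ and $2\cdot\ind{\{c,d\}}-\ind{a}$ sum to zero, so \Scott{2/3} fails.
\end{ex}

\section{The representation theorem}

\subsection{Solving inequalities by elimination}

Consider a finite system of inequalities $a\cdot x\geq c$, where $a$ is an integer vector and $c$ is an integer. Call the system \emph{contradictory} if some finite sum of its members, with repetitions allowed, reads $0\geq c$ with $c>0$.

\begin{lem}[\textbf{Elimination}]\label{lem:elim}
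A system that is not contradictory has a rational solution.
\end{lem}

\begin{proof}
We use induction on the number of unknowns. If there are none, every member reads $0\geq c$ with $c\leq 0$, and so is true.

Otherwise, pick an unknown $y$ and a positive common multiple $N$ of its nonzero coefficients. Replacing a member by a positive integer multiple of itself preserves the solutions and the hypothesis. So we may assume that each member either omits $y$, or reads $Ny\geq f$, or reads $g\geq Ny$, where $f$ and $g$ are affine expressions in the other unknowns.

Form a new system from the members that omit $y$ and all the sums $g\geq f$ of a member $Ny\geq f$ and a member $g\geq Ny$. Every sum of new members is a sum of old ones, so the new system is not contradictory. By induction it has a rational solution. At that solution, each of the finitely many values $f$ is at most each of the finitely many values $g$. Choose a rational $y$ with $Ny$ at least every $f$ and at most every $g$.
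\end{proof}

\subsection{Representation for rational thresholds}

\begin{theorem}[\textbf{Representation theorem}, {\citealp[\S4.7]{MIE}}]\label{thm:main}
Let $t\in[1/2,1)\cap\mathbb{Q}$. A selection function on $\mathcal{P}(\Omega)$ is $t$-representable if and only if it satisfies \ax{S1}--\ax{S4} and \Scott{t}.
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $\sigma=\sigma_{\mu,t}$. By Lemma~\ref{lem:dom}, \ax{S1} and \ax{S2} hold, and each of \ax{S3} and \ax{S4} follows once the right side of its conclusion is shown to be dominant.

For \ax{S3}, let $S=\sigma(A)$ meet $B$. Each $s\in S\cap B$ has
\[
q\,\mu(s)>p\,\mu(A\setminus S)\geq p\,\mu\big((A\cap B)\setminus S\big),
\]
so $S\cap B$ is dominant in $A\cap B$. For \ax{S4}, let $X=\bigcup_i X_i$. If $X=\emptyset$, the conclusion repeats the hypothesis. Otherwise each $s\in X$ lies in some $X_i=\sigma(A\cup X_i)$, and
\[
q\,\mu(s)>p\,\mu(A\setminus X_i)\geq p\,\mu(A\setminus X),
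\]
so $X$ is dominant in $A\cup X$.

Next, for every state $\omega$ and event $X$,
\begin{equation}\label{eq:odds}
\omega\succ_\sigma X\quad\Longleftrightarrow\quad q\,\mu(\omega)>p\,\mu(X).
\end{equation}
Indeed, if $\omega\in X$ both sides are false, and otherwise both say that $\{\omega\}$ is dominant in $X\cup\{\omega\}$. Hence $v(A,B)\cdot\mu$ is positive for strict comparisons and non-negative for weak ones. The vectors of a list that includes a strict comparison therefore cannot sum to zero, which is \Scott{t}.

\medskip
\emph{Sufficiency.} Let $\sigma$ satisfy the axioms, and consider the following system in unknowns $(x_\omega)_{\omega\in\Omega}$:
\[
v(A,B)\cdot x\geq 1\ \text{ for each strict comparison,}\qquad
v(A,B)\cdot x\geq 0\ \text{ for each weak comparison.}
\]
A sum reading $0\geq c$ comes from a list of comparisons, exactly $c$ of them strict, whose vectors sum to zero. By \Scott{t} the system is not contradictory, so Lemma~\ref{lem:elim} provides a solution $x$. By \ax{S1} and \ax{S2} we have $\omega\succ_\sigma\emptyset$, and so $q\,x_\omega\geq 1$, for every $\omega$. Normalising $x$ thus gives a regular measure $\mu$.

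We check that $\sigma$ and $\mu$ satisfy \eqref{eq:odds}. If $\omega\succ_\sigma X$, the system gives $q\,\mu(\omega)>p\,\mu(X)$. If not, then $(X,\{\omega\})$ is a comparison. When it is weak, the system gives $p\,\mu(X)\geq q\,\mu(\omega)$. When it is strict, the system gives $q\,\mu(X)>p\,\mu(\omega)$, which implies the same inequality because $p\geq q$.

By the first half of the proof, $\sigma_{\mu,t}$ also satisfies \eqref{eq:odds} and \ax{S1}--\ax{S4}. So $\sigma=\sigma_{\mu,t}$ by Lemma~\ref{lem:unique}.
\end{proof}

\subsection{Relation to the original proof}\label{sec:compare}

The table shows what takes the place of each part of the original argument. Section numbers refer to \citet{MIE}.

\begin{center}
\begin{tabular}{p{0.19\textwidth}p{0.41\textwidth}p{0.30\textwidth}}
\toprule
\emph{Task} & \emph{Original proof} & \emph{Present proof}\\
\midrule
Necessity of \ax{S3} and \ax{S4} & Separate proofs of Rational Monotonicity (\S3.2) and of a weak \textsf{Or} rule that implies \ax{S4} (\S4.5) & One inequality each\\[0.5em]
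Recovering $\sigma$ from $\succ_\sigma$ & A two-clause numerical criterion (\S3.4), and its qualitative copy proved in both directions (\S3.5) & One inclusion and symmetry\\[0.5em]
Finding the measure & Motzkin's theorem, cited, and the conversion of its rational certificates into balanced sequences (\S4.7) & One induction, proved in full, with no conversion\\
\bottomrule
\end{tabular}
\end{center}

The saving in the second row comes from reusing necessity. Once $\sigma_{\mu,t}$ is known to satisfy the axioms, it and $\sigma$ play symmetric roles, and the failure of smaller sets to be stable needs no separate treatment. The saving in the third row comes from giving strict comparisons a margin of $1$ and using only addition. All inequalities are then of one kind, and a contradictory sum is already a counterexample to \Scott{t}.

\section{Applications}

The two other principal representation theorems of \citet{MIE} follow quickly. Neither is used above.

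\subsection{Threshold $1/2$}

For $t=1/2$, \citet[\S4.3]{MIE} states the theorem with a different cancellation axiom:
\begin{center}
\ax{Scott}\quad If $\sum_{i\leq n}\ind{A_i}=\sum_{i\leq n}\ind{B_i}$ and $A_i\cmp B_i$ for all $i\leq n$, then $B_i\cmp A_i$ for all $i\leq n$.
\end{center}

\begin{cor}
A selection function is $1/2$-representable if and only if it satisfies \ax{S1}--\ax{S4} and \ax{Scott}.
\end{cor}

\begin{proof}
Take $p=q=1$, so that $v(A,B)=\ind{A}-\ind{B}$ for every comparison. The reverse of a strict comparison is never a comparison: $a\succ_\sigma B$ excludes $B\succeq_\sigma a$, and if $B=\{b\}$ it also excludes $b\succ_\sigma\{a\}$. So \ax{Scott} implies \Scott{1/2}, and Theorem~\ref{thm:main} gives sufficiency.

Conversely, let $\sigma=\sigma_{\mu,1/2}$, which satisfies \ax{S1}--\ax{S4}, and assume the hypothesis of \ax{Scott}. The inequalities $\mu(A_i)\geq\mu(B_i)$ add up to an equality, so each is an equality and no comparison in the list is strict. Hence each $B_i$ is a singleton and each $A_i$ is nonempty. Since $\sum_i|A_i|=\sum_i|B_i|$, each $A_i$ is a singleton too. Now \eqref{eq:odds} gives $B_i\succeq_\sigma A_i$.
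\end{proof}

\subsection{Joint representation of ratio comparisons}

Let $>$ and $\geqslant$ be binary relations on $\mathcal{P}(\Omega)$, with $>$ nonempty. Each pair $A>B$ contributes a \emph{strict vector} $q\ind{A}-p\ind{B}$, and each pair $A\geqslant B$ contributes a \emph{weak vector} $p\ind{A}-q\ind{B}$. Here $p$ and $q$ may be any positive integers.

\begin{cor}
The following are equivalent.
\begin{itemize}
\item[(i)] Some probability measure $\mu$ has $q\,\mu(A)>p\,\mu(B)$ whenever $A>B$, and $p\,\mu(A)\geq q\,\mu(B)$ whenever $A\geqslant B$.
\item[(ii)] Every finite sum of strict and weak vectors that includes a strict one has a positive coordinate.
\end{itemize}
\end{cor}

\begin{proof}
Given (i), every such sum has positive inner product with $\mu$, so (ii) holds. Given (ii), take the system consisting of $v\cdot x\geq1$ for strict vectors, $v\cdot x\geq 0$ for weak vectors, and $x_\omega\geq0$ for all $\omega$. Deleting the terms $x_\omega\geq 0$ from a contradictory sum would leave a counterexample to (ii). So Lemma~\ref{lem:elim} gives a solution. It is nonzero because $>$ is nonempty, and we normalise it.
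\end{proof}

For $p=q=1$, this is the joint weak representability theorem of \citet[\S4.1]{MIE}. The version for other ratios is announced in his \S5.1.

\section{Conclusion}

The axioms for probabilistically stable revision divide into two groups. The structural axioms make a selection function depend only on its singleton values, and the cancellation axiom allows those values to be realised by a measure. The proof uses \ax{S3} only when $\sigma(A)\cap B$ is a singleton, and \ax{S4} only when the $X_i$ are singletons, so those instances already suffice for representability. It is also effective. Given a function satisfying \ax{S1}--\ax{S4}, elimination ends either with a representing measure that takes rational values or with a list of comparisons that violates \Scott{t}.

\end{document}
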